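# INCREMENTS OF RANDOM GRAPHS AND THE THRESHOLD WINDOW FOR INTERSECTING FAMILIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A family of graphs is $H$-intersecting if any two of its members share a copy of $H$. Under the law of $G(n,p)$, such a family has measure at most $1/2$ when $p=1/2$, but its measure can tend to $1$ for every fixed $p>1/2$. Keller and Lifshitz asked where the transition occurs. We show that for every non-bipartite $H$ it occurs at $p=1/2+n^{-1/M+o(1)}$, where $M$ is the larger of $2$ and the $2$-density of $H$. The same formula holds for bipartite graphs of $2$-density at least $2$. The proof studies the increment between two random graphs under symmetric difference. Below the window, an edge-flip process with a hidden jump measure produces an $H$-free increment. Above it, a chain of increasingly dense models shows that every increment contains $H$.

## 1. INTRODUCTION

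A family $\mathcal F$ of graphs on $[n]=\{1,\dots,n\}$ is *$H$-intersecting* if $x\cap y$ contains a copy of $H$ for all $x,y\in\mathcal F$. A graph and its complement share no edge, so such a family contains at most half of all graphs. Simonovits and Sós conjectured that the correct proportion for the triangle is $1/8$. Ellis, Filmus and Friedgut [6] proved this. They also proved that $\mu_p(\mathcal F)\le p^3$ for $p\le1/2$, where $\mu_p$ is the law of $G(n,p)$, and conjectured the same bound up to $p=3/4$.

Keller and Lifshitz [12] disproved that conjecture. For every $H$ and every fixed $p>1/2$, they constructed $H$-intersecting families whose measure tends to $1$. They then asked for the width of the threshold window: what is the largest $p=p(n,H)$ at which the measures of all $H$-intersecting families stay bounded away from $1$?

We determine $p-1/2$, up to a factor $n^{o(1)}$, for all graphs except the sparse bipartite graphs that contain a cycle. The answer involves the $2$-density

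$$m_2(H)=\max\Big\{\frac{e(H')-1}{v(H')-2}: H'\subseteq H,\ v(H')\ge3\Big\},$$

and it separates into three cases.

- *Graphs with $m_2(H)\ge2$*: The width is $n^{-1/m_2(H)+o(1)}$. For the clique $K_t$ this is $n^{-2/(t+1)+o(1)}$.
- *Non-bipartite graphs with $m_2(H)<2$*: The width is $n^{-1/2+o(1)}$, regardless of $H$. In particular, all odd cycles have the same exponent.
- *Bipartite graphs with $m_2(H)<2$*: For forests the width is of order $1/n$. For the others, such as even cycles, we obtain bounds that do not match.

Our setting resembles that of Crane's theory of combinatorial Lévy processes [5]. Crane regards graphs as a group under symmetric difference, and describes the passage from one random graph to another by an increment built from a Poisson point process of flips. The intersection $x\cap y$ is the set of edges deleted in passing from $x$ to the complement of $y$. The question of Keller and Lifshitz therefore asks how far the density of a random graph can be moved by an increment whose deleted part is $H$-free.

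1.1. **Relationship to other literature.** Most work on $H$-intersecting families concerns $p\le1/2$. It begins with the entropy bound of Chung, Graham, Frankl and Shearer [3]. Berger and Zhao [2] found the extremal families for $K_4$, and Fang and Huang [7] proved the sharp bound for all large cliques. Gillott [8] obtained non-trivial bounds for some bipartite graphs by concentration of measure. For $p>1/2$, the closest result that we know is [12], which treats fixed $p$.

Our independent edge flips can be viewed as the Poisson construction of [5], in its simplest finite form. We do not use the classification theorems proved there. Our jump rates are chosen one pair at a time, in the manner of Marton's coupling [13]. The calculation in Section 2.1 is the usual second moment argument for a planted partition, as in [14].

The minimax step in Section 6.2 follows the proofs of the dense model theorem in [10, 15]. Replacing the edges of $H$ one at a time is familiar from the transference theorems of Conlon and Gowers [4] and Schacht [17]. The sets that we use as tests are relatives of hypergraph containers [1, 16], and they are described through a sample of vertices, as in property testing [9].

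The new ingredients are a jump measure that is exactly concealed by the rates, and an iteration that makes an increment cheaper to describe by replacing it with a denser model. The only results that we quote without proof are Hoeffding's inequality [11], the minimax theorem, and standard bounds for Turán numbers.

1.2. **Outline.** Section 2 illustrates both directions for triangles. Section 3 sets up the increments. Section 4 states the main theorems, and Section 5 gives examples. Section 6 contains the key result, a deterministic theorem on increments between typical graphs. Section 7 proves the main theorems, and Section 8 lists what remains open.

## 2. EXPOSITION: TRIANGLES

**Remark 2.1** (Notation). We identify a graph with its set of edges, write $x^c$ for its complement, and put $N=\binom n2$. The letter $\omega$ denotes a pair of vertices. Logarithms are natural.

2.1. **Below the window.** Put $p=1/2+\varepsilon$. Give the vertices independent uniform signs $\xi_u$, and let $G$ consist of the pairs with opposite signs. Given $G$, form $X$ by including pairs independently, with probability $1/2+2\varepsilon$ inside $G$ and probability $1/2$ outside it.

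All of the bias of $X$ lies on the bipartite graph $G$. It can be removed by flipping pairs of $G$, and it can then be put back on the complement of the resulting graph. Lemma 3.3 makes this precise, and gives a graph $Y$ with the law of $X$ such that $X\cap Y\subseteq G$. It remains to check that $G$ is well hidden.

**Proposition 2.2.** *If $n\ge4$ and $0\le\varepsilon\le1/(4\sqrt n)$, then the law of $X$ is within total variation distance $2\varepsilon\sqrt n$ of $\mu_p$.*

*Proof.* Given the signs, the pair $uv$ is present with probability $p-\varepsilon\xi_u\xi_v$. Put $t=\varepsilon^2/(p(1-p))\le5\varepsilon^2$. Let $\xi'$ be an independent copy of $\xi$, and put $\zeta_u=\xi_u\xi'_u$. Under $\mu_p$, the second moment of the likelihood ratio is

$$\mathbb E\prod_{u<v}(1+t\zeta_u\zeta_v)\le\mathbb E\exp\Big(\frac t2\Big(\sum_u\zeta_u\Big)^2\Big)=\mathbb E\cosh(\sqrt t\,\Gamma)^n\le(1-tn)^{-1/2}\le1+tn,$$

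where $\Gamma$ is standard normal. The distance is therefore at most $\frac12\sqrt{tn}$. □

2.2. **Above the window.** The argument of [12] can be made quantitative as follows. Consider the graphs with minimum degree at least $(1+\varepsilon)(n-1)/2$ in which every set of at least $\varepsilon(n-1)$ vertices spans more than half of its pairs. In two such graphs, any vertex has at least $\varepsilon(n-1)$ common neighbours, and these span a common edge. By a union bound, the family has measure tending to $1$ when $\varepsilon\ge C(\log n/n)^{1/3}$.

The correct exponent is $1/2$ rather than $1/3$. We describe the reason informally here and give the proof in Section 6.

Fix a list of $\exp(h)$ sets of pairs. A typical graph has the expected number of edges in each listed set $A$, up to an error $\sqrt{h|A|}$. An excess of order $\varepsilon n^2$ edges therefore cannot be confined to a listed set of density much less than $\varepsilon^2n^2/h$.

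Now suppose that the excess lies on a graph of density $\sigma$. The pairs that close triangles with this graph can be located from the neighbourhoods of about $\sigma^{-2}$ vertices, at a cost of about $h=n/\sigma$ bits. So the graph can be replaced by a model of density about $\varepsilon^2n\sigma$. If $\varepsilon\gg n^{-1/2}$, the model is denser than the original and hence cheaper to describe. We repeat this until the model is the complete graph.

## 3. COMBINATORIAL INCREMENTS

The *increment* between graphs $x$ and $z$ is $x\triangle z$. Its *deleted part* is $x\setminus z$. Thus $x\cap y$ is the deleted part of the increment from $x$ to $y^c$.

**Definition 3.1** (Edge-flip process). Given rates $\kappa_\omega\ge0$, place independent Poisson processes with these rates on the pairs. Let $L_t$ be the set of pairs that have received an odd number of points by time $t$.

This is the canonical combinatorial Lévy process of [5, Section 4.1], with a jump measure carried by one-edge graphs. The graph $L_1$ contains the pairs independently, with probabilities $(1-\exp(-2\kappa_\omega))/2$. Every value in $[0,1/2)$ can be obtained in this way.

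Fix an order on the pairs, and write $X_{<\omega}$ for the restriction of $X$ to the pairs preceding $\omega$.

**Definition 3.2** (Driving graph). A random graph $X$ is *driven by* a random graph $G$ if

$$\mathbb P\{\omega\in X\mid G,X_{<\omega}\}=\frac{1+r_\omega}2\quad\text{for every }\omega,$$

where $r_\omega=r_\omega(G,X_{<\omega})\in[0,1/2]$ vanishes when $\omega\notin G$.

**Lemma 3.3.** *If $X$ is driven by $G$, then there is a graph $Y$ with the same law as $X$ such that $X\triangle Y^c\subseteq G$. If moreover $G$ is almost surely $H$-free, then $\mathbb P\{X\in\mathcal F\}\le1/2$ for every $H$-intersecting family $\mathcal F$.*

*Proof.* Given $(G,X)$, run the edge-flip process for which $L_1$ contains $\omega$ with probability $r_\omega/(1+r_\omega)$ if $\omega\in X$, and with probability $0$ otherwise. Put $Z=X\triangle L_1$. Then $X\triangle Z\subseteq G$.

The rates of the pairs preceding $\omega$ are determined by $(G,X_{<\omega})$. Revealing their flips therefore does not change the conditional probability that $\omega\in X$. Hence

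$$\mathbb P\{\omega\in Z\mid G,X_{<\omega},Z_{<\omega}\}=\frac{1+r_\omega}2\cdot\frac1{1+r_\omega}=\frac12.$$

So $Z$ is uniform and independent of $G$, and $(G,Z^c)$ has the same law as $(G,Z)$.

Draw $Y$ from the conditional law of $X$ given $(G,Z)$, evaluated at $(G,Z^c)$. Then $Y$ has the law of $X$. Outside $G$ we have $X=Z$ and $Y=Z^c$, so $X\triangle Y^c\subseteq G$. In particular $X\cap Y\subseteq G$. If $G$ is $H$-free, at most one of $X$ and $Y$ belongs to $\mathcal F$. □

## 4. SUMMARY OF MAIN THEOREMS

**Remark 4.1.** Throughout, $H$ has $v$ vertices and $k\ge2$ edges. Isolated vertices do not matter for large $n$, so we assume that there are none. We put

$$M=\max\{2,m_2(H)\}.$$

For $0\le\varepsilon\le1/2$, let $\Phi_n(H,\varepsilon)$ be the largest value of $\mu_{1/2+\varepsilon}(\mathcal F)$ over $H$-intersecting families on $[n]$. The *width of the window* is

$$\varepsilon_H(n)=\sup\{\varepsilon:\Phi_n(H,\varepsilon)\le3/4\}.$$

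Replacing $3/4$ by any constant in $(1/2,1)$ changes only the constants below.

4.1. **Above and below the window.**

**Theorem 4.2.** *For every $H$ and $\gamma>0$ there is a constant $C$ such that the following hold for all large $n$ and all $\varepsilon$ with $n^{-1/M+\gamma}\le\varepsilon\le1/2$. Put $\beta=\exp(-\varepsilon^2n^2/(\log n)^C)$.*

(a) *$\Phi_n(H,\varepsilon)\ge1-\beta$.*

(b) *Let $2\varepsilon\le p\le1$. Under every coupling of $X\sim\mu_p$ and $Z\sim\mu_{p-2\varepsilon}$, the graph $X\setminus Z$ contains $H$ with probability at least $1-\beta$.*

**Theorem 4.3.**

(a) *If $0\le\varepsilon\le n^{-1/m_2(H)}/(96k)$, then there is a coupling of $X,Y\sim\mu_{1/2+\varepsilon}$ under which $X\triangle Y^c$ is always $H$-free. Moreover, $\Phi_n(H,\varepsilon)\le1/2$.*

(b) *If $H$ is not bipartite and $n\ge4$, then $\Phi_n(H,\varepsilon)\le1/2+2\varepsilon\sqrt n$.*

Together these give the answer to the question of Keller and Lifshitz.

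**Theorem 4.4** (Width of the window). *If $H$ is not bipartite, or if $m_2(H)\ge2$, then there is a constant $c>0$ such that*

$$c\,n^{-1/M}\le\varepsilon_H(n)\le n^{-1/M+o(1)}.$$

**Remark 4.5.** The error $\beta$ in Theorem 4.2(a) is optimal apart from the logarithms, as long as $\varepsilon\le1/4$. Indeed, the graphs outside an intersecting family have $\mu_{1/2}$-measure at least $1/2$. By the Cauchy–Schwarz inequality, they have $\mu_{1/2+\varepsilon}$-measure at least $(1-4\varepsilon^2)^N/4$.

4.2. **Sparse bipartite graphs.** Write $\mathrm{ex}(n,H)$ for the largest number of edges in an $H$-free graph on $[n]$.

**Proposition 4.6.** *If $H$ is a forest, then $\varepsilon_H(n)=\Theta(1/n)$. If $H$ is bipartite, contains a cycle and has $m_2(H)<2$, then*

$$c\,n^{-1/m_2(H)}\le\varepsilon_H(n)\le\min\big\{n^{-1/2+o(1)},\ C\,\mathrm{ex}(n,H)/n^2\big\}.$$

## 5. EXAMPLES

5.1. **Cliques.** For $t\ge3$ we have $m_2(K_t)=(t+1)/2$, so $\varepsilon_{K_t}(n)=n^{-2/(t+1)+o(1)}$. The exponents for $K_3$, $K_4$ and $K_5$ are $1/2$, $2/5$ and $1/3$.

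5.2. **Odd cycles.** Every odd cycle has $m_2\le2$, so its window has width $n^{-1/2+o(1)}$. For cycles of length at least five, the hidden bipartition of Section 2.1 carries the density further than the hidden sparse graph used for Theorem 4.3(a).

5.3. **Complete bipartite graphs.** For $s,t\ge3$ we have $m_2(K_{s,t})=(st-1)/(s+t-2)\ge2$, so the width is $n^{-(s+t-2)/(st-1)+o(1)}$. For $K_{3,3}$ this is $n^{-1/2+o(1)}$. Counting common edges and applying the Turán bound would give only $O(n^{-1/3})$.

## 6. INCREMENTS BETWEEN TYPICAL GRAPHS

In this section graphs have $vn$ vertices, divided into classes $V_1,\dots,V_v$ of size $n$ that correspond to the vertices of $H$. We fix $\gamma>0$, take $n$ large in terms of $H$ and $\gamma$, and assume that $n^{-1/M+\gamma}\le\varepsilon\le1/2$. Put $\ell=\log n$.

For an edge $e=ab$ of $H$, let $\Omega_e=V_a\times V_b$. If $S\subseteq[v]$ contains an edge of $H$, a *partial copy on $S$* is an element $\alpha$ of $\prod_{i\in S}V_i$. A *copy* is a partial copy on $[v]$. For $e\subseteq S$, we write $\alpha_e\in\Omega_e$ for the corresponding pair. The number $e(S)$ of edges of $H$ inside such a set $S$ satisfies

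$$e(S)-1\le M(|S|-2). \tag{1}$$

### 6.1. Tests and typical graphs.

**Definition 6.1** (Tests). Let $e$ be an edge of $H$, let $\mathcal P$ be a set of pairs, and let $\mathcal Q$ be a set of partial copies. Define $B_e(\mathcal P,\mathcal Q)\subseteq\Omega_e$ to be the set of pairs $\pi_e$, where $\pi$ ranges over the copies such that

- $\pi_f\in\mathcal P$ for every edge $f\ne e$ of $H$, and
- $\pi$ extends no member of $\mathcal Q$.

Let $\mathcal T_e(h)$ be the collection of these sets with $|\mathcal P|,|\mathcal Q|\le h$.

There are at most $(n+1)^v$ partial copies, so $\log|\mathcal T_e(h)|=O(h\ell)$ for $h\ge1$.

Put $J=\lceil1/\gamma\rceil$ and $\sigma_j=n^{-(J-j)/(MJ)}$ for $0\le j\le J$. Thus $\sigma_0=n^{-1/M}$ and $\sigma_J=1$. For $1\le j\le J$, put

$$h_j=\ell n\sigma_{j-1}^{1-M},\qquad t_j=\frac{\varepsilon^2n^2}{\sigma_j\ell^{6J+1}}.$$

For each edge $e$, which we suppress from the notation, define three collections of subsets of $\Omega_e$.

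- $\mathcal T_j=\mathcal T_e(h_j)$.
- $\mathcal S_j$ consists of the sets $\{\omega:\omega\text{ lies in at least }i\text{ of }B_1,\dots,B_r\}$, where $r=\lceil\ell^4\rceil$, $0\le i\le r$ and $B_1,\dots,B_r\in\mathcal T_j$.
- $\mathcal A_j$ consists of the intersections of at most $(J-j+1)\ell^3$ sets, each of which is a member of $\mathcal S_j$ or the complement of one.

Since $h_j$ decreases with $j$, we have $\mathcal S_{j+1}\subseteq\mathcal S_j$.

**Definition 6.2** (Typical graphs). A graph $x$ is *$p$-typical* if

$$\big||x\cap A|-p|A|\big|\le\sqrt{|A|\,t_j}$$

for every edge $e$ of $H$, every $1\le j\le J$ and every $A\in\mathcal A_j$.

**Lemma 6.3.** *For every $p\in[0,1]$, a graph with law $\mu_p$ is $p$-typical with probability at least $1-\exp(-t_J)$.*

*Proof.* We have $\log|\mathcal A_j|=O(h_j\ell^8)=O(n\sigma_{j-1}^{1-M}\ell^9)$. On the other hand, $M\ge2$ gives

$$\varepsilon^2n\sigma_{j-1}^{M-2}\ge\varepsilon^2n\sigma_0^{M-2}\ge n^{2\gamma},$$

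and $\sigma_{j-1}/\sigma_j=n^{-1/(MJ)}\ge n^{-\gamma/2}$. Therefore

$$\frac{t_j}{n\sigma_{j-1}^{1-M}}=\varepsilon^2n\sigma_{j-1}^{M-2}\cdot\frac{\sigma_{j-1}}{\sigma_j}\cdot\ell^{-6J-1}\ge n^\gamma.$$

It follows that $\log|\mathcal A_j|\le t_j/2$ and $t_j\ge t_J\ge n$.

By Hoeffding's inequality, each condition in Definition 6.2 fails with probability at most $2\exp(-2t_j)$. The total failure probability is at most $2kJ\exp(-3t_J/2)\le\exp(-t_J)$. □

**Theorem 6.4.** *If $x$ is $p$-typical and $z$ is $(p-2\varepsilon)$-typical, then $x\setminus z$ contains $H$.*

The proof has two parts. We first connect $x\setminus z$ to the complete graph by a chain of models. We then carry copies of $H$ back along the chain.

### 6.2. Models of an increment.

Fix $x$ and $z$ as in Theorem 6.4, and put $D=x\setminus z$. Fix an edge $e$ of $H$. The *flow* through $A\subseteq\Omega_e$ is

$$g(A)=|x\cap A|-|z\cap A|.$$

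The flow is additive, and $g(A)\le|D\cap A|$. Typicality gives

$$\big|g(A)-2\varepsilon|A|\big|\le2\sqrt{|A|\,t_j}\qquad\text{for }A\in\mathcal A_j. \tag{2}$$

A *weight* is a probability measure on $\Omega_e$.

**Definition 6.5** (Models). A weight $w$ is a *$0$-model* if it is supported on $D$ and $w(\omega)\le1/(\sigma_0n^2)$ for all $\omega$. For $1\le j\le J$, a weight $w$ is a *$j$-model* if $w(\omega)\le1/(\sigma_jn^2)$ for all $\omega$, and some $(j-1)$-model $w'$ satisfies

$$w'(B)\ge w(B)-1/\ell\qquad\text{for all }B\in\mathcal T_j. \tag{3}$$

All of these conditions are linear, so the $j$-models form a compact convex set.

**Lemma 6.6.** *Let $1\le j\le J$, and let $A\subseteq\Omega_e$ have $|A|\ge\sigma_jn^2$. Suppose that $A\cap B$ supports a $(j-1)$-model whenever $B\in\mathcal S_j$ and $|A\cap B|\ge|A|/(3\ell)$. Then the uniform weight $w$ on $A$ is a $j$-model.*

*Proof.* The pointwise bound is immediate. To obtain (3), it suffices by the minimax theorem to show the following. For every convex combination $\varphi$ of indicators of members of $\mathcal T_j$, some $(j-1)$-model $w'$ has $w'(\varphi)\ge w(\varphi)-1/\ell$.

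Sample $r$ sets independently from the combination, and let $\psi$ be the average of their indicators. By Hoeffding's inequality, the probability that $|\psi-\varphi|>1/(3\ell)$ at some pair is at most $2n^2\exp(-2r/(9\ell^2))<1$. Fix a sample for which this does not happen.

The set $B=\{\psi\ge w(\psi)-1/(3\ell)\}$ belongs to $\mathcal S_j$. Since $0\le\psi\le1$, we have $w(B)\ge1/(3\ell)$. So $A\cap B$ supports a $(j-1)$-model $w'$, and

$$w'(\varphi)\ge w'(\psi)-\frac1{3\ell}\ge w(\psi)-\frac2{3\ell}\ge w(\varphi)-\frac1\ell.\qquad\square$$

**Proposition 6.7.** *The uniform weight on $\Omega_e$ is a $J$-model.*

*Proof.* Put $f_j=\varepsilon n^2\ell^{-3(J-j)}$. We prove the following statement by induction on $0\le j<J$:

$$\text{every }A\in\mathcal A_{j+1}\text{ with }g(A)\ge f_j\text{ supports a }j\text{-model.} \tag{4}$$

For $j=0$ we have $|D\cap A|\ge f_0\ge\sigma_0n^2$. The uniform weight on $D\cap A$ is then a $0$-model.

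Let $1\le j<J$. As long as some $B\in\mathcal S_j$ satisfies

$$|A\cap B|\ge|A|/(3\ell)\quad\text{and}\quad g(A\cap B)<f_{j-1},$$

replace $A$ by $A\setminus B$. Put $R=\lceil7\ell^2\rceil$. After any number of steps up to $R$, the flow is at least $f_j-Rf_{j-1}\ge f_j/2>0$. After $R$ steps the size would be at most $n^2\exp(-7\ell/3)<1$. So the procedure stops in fewer than $R$ steps, at a set $A'$ with $g(A')\ge f_j/2$.

Since $R+1\le\ell^3$, the set $A'$ and all sets $A'\cap B$ with $B\in\mathcal S_j$ belong to $\mathcal A_j$. If $|A'|<\sigma_jn^2$, then (2) gives

$$g(A')\le2\varepsilon\sigma_jn^2+2\varepsilon n^2\ell^{-3J-1/2}<f_j/2,$$

where we use $\sigma_j\le n^{-1/(MJ)}$. Hence $|A'|\ge\sigma_jn^2$.

Because the procedure has stopped, every $B\in\mathcal S_j$ with $|A'\cap B|\ge|A'|/(3\ell)$ has $g(A'\cap B)\ge f_{j-1}$. By induction, $A'\cap B$ supports a $(j-1)$-model. Lemma 6.6 now shows that the uniform weight on $A'$ is a $j$-model. This proves (4).

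Finally, let $B\in\mathcal S_J$ have $|B|\ge n^2/(3\ell)$. By (2),

$$g(B)\ge\frac{2\varepsilon n^2}{3\ell}-2\varepsilon n^2\ell^{-3J-1/2}\ge f_{J-1}.$$

So $B$ supports a $(J-1)$-model by (4). Apply Lemma 6.6 with $j=J$ and $A=\Omega_e$. □

### 6.3. Passing from one model to the next.

For a measure $\nu$ on copies, write $|\nu|$ for its total mass, and $\nu(\alpha)$ for the mass of the copies that extend $\alpha$. Given $n^{-1/M}\le\sigma\le1$, put

$$\lambda=\frac1{n\sigma^M}\le1,\qquad\tau=\lambda^2\sigma n^2.$$

**Definition 6.8** (Rich weights). Let $\mathbf w=(w_e)$ consist of one weight for each edge of $H$, and put $q_e=\sigma n^2w_e$. We call $\mathbf w$ *$(\sigma,c)$-rich* if every $q_e$ is at most $1$ pointwise, and some measure $\nu$ on copies has $|\nu|\ge c\tau$ and

$$\nu(\alpha)\le\lambda^{|S|}\prod_{e\subseteq S}q_e(\alpha_e) \tag{5}$$

for every partial copy $\alpha$, where $S$ is the index set of $\alpha$.

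Summing (5) over the pairs of one $\Omega_e$ shows that $|\nu|\le\tau$, so $c\le1$.

**Lemma 6.9.** *If $\mathbf w$ is $(\sigma,c)$-rich and $n^{-1/M}\le\sigma'\le\sigma$, then $\mathbf w$ is $(\sigma',c)$-rich.*

*Proof.* Put $\rho=\sigma'/\sigma\le1$. Passing to $\sigma'$ multiplies $\tau$ by $\rho^{1-2M}$. It multiplies the right side of (5) by $\rho^{e(S)-M|S|}$, which is at least $\rho^{1-2M}$ by (1). So the measure $\rho^{1-2M}\nu$ has the required properties. □

**Lemma 6.10** (Replacement). *For every $c>0$ there is $c'>0$, depending only on $c$ and $H$, such that the following holds for large $n$, uniformly in $\sigma$.*

*Let $\mathbf w$ be $(\sigma,c)$-rich, let $e$ be an edge of $H$, and put $h=\ell n\sigma^{1-M}$. Let $w'_e$ be a weight on $\Omega_e$ that is at most $1/(\sigma n^2)$ pointwise and satisfies*

$$w'_e(B)\ge w_e(B)-1/\ell\qquad\text{for all }B\in\mathcal T_e(h).$$

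*Then replacing $w_e$ by $w'_e$ gives a $(\sigma,c')$-rich collection.*

*Proof.* Write $e=ab$ and $K=2\cdot4^v$. Let $\nu$ be as in Definition 6.8.

*Step 1: a random frame.* Make the following choices independently. Retain each vertex outside $V_a\cup V_b$ with probability $\lambda$. For each edge $f\ne e$, retain each $\omega\in\Omega_f$ with probability $q_f(\omega)$. We call the outcome the *frame*.

A partial copy $\alpha$ on $S$ *survives* if all its vertices outside $V_a\cup V_b$ are retained, and all its pairs $\alpha_f$ with $f\subseteq S$ and $f\ne e$ are retained. Let $P(\alpha)$ be the probability of this event. Define

$$\mathrm{cap}(\alpha)=\begin{cases}\lambda^2q_e(\alpha_e),&e\subseteq S,\\ \lambda^{|S\cap e|},&e\not\subseteq S.\end{cases}$$

Then (5) says that $\nu(\alpha)\le P(\alpha)\,\mathrm{cap}(\alpha)$. Extending $\alpha$ cannot increase its capacity. Define $\mathrm{cap}'$ in the same way, with $q'_e=\sigma n^2w'_e$ in place of $q_e$.

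*Step 2: a measure on the surviving copies.* Put $\nu_0(\pi)=\nu(\pi)/P(\pi)$ if the copy $\pi$ survives, and $\nu_0(\pi)=0$ otherwise. Fix $\pi$ with $\nu(\pi)>0$. If another copy $\pi'$ agrees with $\pi$ exactly on $S'$, then given that $\pi$ survives, $\pi'$ survives with probability $P(\pi')/P(\pi|_{S'})$. Thus, for every $S$ containing an edge,

$$\mathbb E\big[\nu_0(\pi|_S)\mid\pi\text{ survives}\big]\le\sum_{S'\supseteq S}\frac{\nu(\pi|_{S'})}{P(\pi|_{S'})}\le2^v\,\mathrm{cap}(\pi|_S).$$

Discard every copy $\pi$ for which $\nu_0(\pi|_S)>K\,\mathrm{cap}(\pi|_S)$ for some such $S$. By Markov's inequality and a union bound over $S$, a surviving copy is discarded with conditional probability at most $1/2$. Divide the remaining masses by $K$, and call the result $\nu_1$. Then

$$\nu_1(\alpha)\le\mathrm{cap}(\alpha)\ \text{ for all }\alpha,\qquad\mathbb E|\nu_1|\ge\frac{c\tau}{2K}.$$

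The capacities on $\Omega_e$ sum to $\tau$, so $|\nu_1|\le\tau$. Hence $|\nu_1|\ge c\tau/(4K)$ with probability at least $c/(4K)$.

Let $\mathcal P$ be the set of surviving pairs in $\bigcup_{f\ne e}\Omega_f$. Each such pair has an endpoint outside $V_a\cup V_b$, so

$$\mathbb E|\mathcal P|\le k\lambda\sigma n^2=kh/\ell.$$

Call a frame *good* if $|\nu_1|\ge c\tau/(4K)$ and $|\mathcal P|\le h$. For large $n$, the frame is good with probability at least $c/(5K)$.

Since $H$ has no isolated vertices, a copy $\pi$ survives if and only if $\pi_f\in\mathcal P$ for all $f\ne e$.

*Step 3: changing the capacities.* Fix a good frame. Among the measures on surviving copies that satisfy $\nu_2(\alpha)\le\mathrm{cap}'(\alpha)$ for all $\alpha$, choose one, $\nu_2$, of largest total mass. The constraints with $S\supsetneq e$ follow from those with $S=e$, so they may be ignored. We claim that

$$|\nu_2|\ge c_1\tau,\qquad\text{where }c_1=\frac c{2^{v+4}K}.$$

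Suppose not. Let $\mathcal Q$ consist of the partial copies $\alpha$ whose index set does not contain $e$ and for which $\nu_2(\alpha)=\mathrm{cap}(\alpha)$. Then

$$\sum_{\alpha\in\mathcal Q}\mathrm{cap}(\alpha)\le2^v|\nu_2|<\frac{c\tau}{16K}. \tag{6}$$

Each term is at least $\lambda$, so $|\mathcal Q|\le\tau/\lambda\le h$. Therefore $B=B_e(\mathcal P,\mathcal Q)$ belongs to $\mathcal T_e(h)$.

By (6), the copies that extend no member of $\mathcal Q$ have $\nu_1$-mass at least $3c\tau/(16K)$. Every such copy in the support of $\nu_1$ has $\pi_e\in B$. The capacity constraints on $\Omega_e$ bound this mass by $\tau w_e(B)$. Hence $w_e(B)\ge3c/(16K)$, and so $w'_e(B)\ge c/(8K)$ for large $n$.

Every $\omega\in B$ satisfies $\nu_2(\omega)=\mathrm{cap}'(\omega)$. Otherwise we could add mass to a copy that witnesses $\omega\in B$, since none of its constraints would be tight. Thus

$$|\nu_2|\ge\tau w'_e(B)\ge\frac{c\tau}{8K}\ge c_1\tau,$$

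a contradiction. This proves the claim.

*Step 4: averaging.* Put $\nu_2=0$ when the frame is not good, and let $\nu'=\mathbb E\nu_2$. Since $\nu_2(\alpha)$ vanishes unless $\alpha$ survives, we have $\nu'(\alpha)\le P(\alpha)\,\mathrm{cap}'(\alpha)$. This is (5) for the new weights. Moreover $|\nu'|\ge c'\tau$ with $c'=cc_1/(5K)$. □

*Proof of Theorem 6.4.* By Proposition 6.7, each edge $e$ has weights $w_e^J,\dots,w_e^0$ such that $w_e^J$ is uniform, $w_e^j$ is a $j$-model, and each consecutive pair satisfies (3). Write $\mathbf w^j=(w_e^j)$.

At $\sigma=1$ we have $\lambda=1/n$ and $\tau=1$. The uniform probability measure on copies then shows that $\mathbf w^J$ is $(\sigma_J,1)$-rich.

Suppose that $\mathbf w^j$ is $(\sigma_j,c)$-rich, where $j\ge1$. By Lemma 6.9 it is $(\sigma_{j-1},c)$-rich. Apply Lemma 6.10 once for each edge of $H$, with $\sigma=\sigma_{j-1}$ and $h=h_j$. This shows that $\mathbf w^{j-1}$ is $(\sigma_{j-1},c'')$-rich, for a constant $c''>0$ independent of $n$.

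After $J$ rounds, $\mathbf w^0$ is rich with a positive constant. Some copy $\pi$ therefore has $\nu(\pi)>0$. By (5), each $\pi_e$ lies in the support of $w_e^0$, which is contained in $D$. □

## 7. PROOFS OF MAIN THEOREMS

### 7.1. Above the window.

*Proof of Theorem 4.2.* Apply Section 6 to $v\lfloor n/v\rfloor$ of the vertices, with $\lfloor n/v\rfloor$ in place of $n$ and $\gamma/2$ in place of $\gamma$. By Lemma 6.3, if $C$ is large enough then a graph with law $\mu_p$ fails to be $p$-typical with probability at most $\beta/2$. This holds for every $p$. Part (b) now follows from Theorem 6.4 and a union bound.

For (a), let $\mathcal F$ be the family of $(1/2+\varepsilon)$-typical graphs. If $x,y\in\mathcal F$, then $y^c$ is $(1/2-\varepsilon)$-typical. By Theorem 6.4, the graph $x\cap y=x\setminus y^c$ contains $H$. □

### 7.2. Below the window.

*Proof of Theorem 4.3.* For (b), we may assume that $\varepsilon\le1/(4\sqrt n)$, since otherwise the bound exceeds $1$. The graph $X$ of Section 2.1 is driven by the bipartite graph $G$, with $r_\omega=4\varepsilon\le1/2$ on $G$. Apply Lemma 3.3 and Proposition 2.2.

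For (a), choose $H_0\subseteq H$ with $v_0\ge3$ vertices and $k_0$ edges such that $(k_0-1)/(v_0-2)=m_2(H)$. Note that $k_0\ge2$. Put $\delta=n^{-1/m_2(H)}/(6k)$, so that $\varepsilon\le\delta/16$. Choose an $H_0$-free graph $G$ with probability proportional to $\delta^{|G|}$.

We construct $X$ one pair at a time. Having constructed $X_{<\omega}$, put

$$s_\omega=\frac{2\varepsilon}{\mathbb P\{\omega\in G\mid X_{<\omega}\}},\qquad r_\omega=s_\omega\mathbf 1\{\omega\in G\},$$

and include $\omega$ with probability $(1+r_\omega)/2$. We show by induction that $s_\omega$ is well defined and at most $1/2$ for every history.

The earlier numbers $s_{\omega'}$ are functions of $X_{<\omega}$ alone. By Bayes' rule, the conditional law of $G$ given $X_{<\omega}$ is proportional to $\prod_{\omega'\in G}\delta_{\omega'}$ on the $H_0$-free graphs. Here $\delta_{\omega'}=\delta(1\pm s_{\omega'})$ for $\omega'<\omega$, with the plus sign when $\omega'\in X$, and $\delta_{\omega'}=\delta$ for the other pairs. By induction, all of these numbers are at most $3\delta/2$.

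Subgraphs of $H_0$-free graphs are $H_0$-free. The injection $G\mapsto G\setminus T$ therefore shows that a fixed set $T$ of pairs is contained in $G$ with conditional probability at most $(3\delta/2)^{|T|}$. At most $2k_0n^{v_0-2}$ copies of $H_0$ have $\omega$ as an edge. So the conditional probability that $G\cup\{\omega\}$ contains $H_0$ is at most

$$2k_0n^{v_0-2}(3\delta/2)^{k_0-1}=2k_0(4k)^{-(k_0-1)}\le1/2.$$

Now condition also on $G\setminus\{\omega\}$. If adding $\omega$ creates no copy of $H_0$, then $\omega$ belongs to $G$ with probability $\delta/(1+\delta)\ge\delta/2$. Hence

$$\mathbb P\{\omega\in G\mid X_{<\omega}\}\ge\delta/4,\qquad s_\omega\le8\varepsilon/\delta\le1/2.$$

This completes the induction, and shows that $X$ is driven by $G$.

By the choice of $s_\omega$, we have $\mathbb P\{\omega\in X\mid X_{<\omega}\}=1/2+\varepsilon$ for every $\omega$. Thus $X$ has exactly the law $\mu_{1/2+\varepsilon}$. Since $G$ is $H$-free, Lemma 3.3 gives both assertions. □

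### 7.3. The width of the window.

*Proof of Theorem 4.4.* The upper bound follows from Theorem 4.2(a), as $\gamma>0$ is arbitrary. If $m_2(H)\ge2$, the lower bound is Theorem 4.3(a). Otherwise $H$ is not bipartite and $M=2$, and we apply Theorem 4.3(b) with $\varepsilon=1/(8\sqrt n)$. □

*Proof of Proposition 4.6.* Any two graphs with at least $(1+\varepsilon)N/2$ edges share at least $\varepsilon N$ edges. These graphs therefore form an $H$-intersecting family when $\varepsilon N>\mathrm{ex}(n,H)$. By Hoeffding's inequality, the family has $\mu_{1/2+\varepsilon}$-measure at least $1-\exp(-\varepsilon^2N/2)$. Hence

$$\varepsilon_H(n)=O\big(\mathrm{ex}(n,H)/n^2+1/n\big).$$

If $H$ is a forest, then $\mathrm{ex}(n,H)\le vn$, so $\varepsilon_H(n)=O(1/n)$. In the other direction, the total variation distance between $\mu_{1/2+\varepsilon}$ and $\mu_{1/2}$ is at most $\frac12\sqrt{(1+4\varepsilon^2)^N-1}$. This is less than $1/4$ when $\varepsilon\le1/(4n)$.

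If $H$ contains a cycle, then $\mathrm{ex}(n,H)\ge n-1$, so the term $1/n$ can be absorbed. The remaining two bounds are Theorems 4.2(a) and 4.3(a). □

## 8. CLOSING REMARKS

8.1. **What remains open.** Theorem 4.4 determines the exponent of the window. It does not determine the factor $n^{o(1)}$, which arises because the number $J$ of models is held fixed as $n$ grows.

We have not determined the exponent for bipartite graphs that contain a cycle and have $m_2(H)<2$. For the four-cycle, Proposition 4.6 places the width between constant multiples of $n^{-2/3}$ and $n^{-1/2}$. The condition $M\ge2$ is used in Lemma 6.3, where it ensures that the gain from one model to the next does not shrink as the models become denser.

8.2. **The value below the window.** Our couplings bound the measure below the window by $1/2+o(1)$. For triangles the exact value at $p=1/2$ is $1/8$. We do not know whether $\Phi_n(K_3,\varepsilon)$ tends to $1/8$ whenever $\varepsilon=o(n^{-1/2})$.

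## REFERENCES

[1] J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. *J. Amer. Math. Soc.* 28 (2015).

[2] A. Berger and Y. Zhao. $K_4$-intersecting families of graphs. arXiv:2103.12671.

[3] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer. Some intersection theorems for ordered sets and graphs. *J. Combin. Theory Ser. A* 43 (1986).

[4] D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. *Ann. of Math.* 184 (2016).

[5] H. Crane. Combinatorial Lévy processes. *Ann. Appl. Probab.* 28 (2018).

[6] D. Ellis, Y. Filmus and E. Friedgut. Triangle-intersecting families of graphs. *J. Eur. Math. Soc.* 14 (2012).

[7] Y. Fang and H. Huang. Extremal $K_t$-intersecting graph families for large $t$. arXiv:2611.27793.

[8] B. Gillott. A generalisation of the concentration-of-measure phenomenon with applications to intersection problems. arXiv:2606.30351.

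[9] O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. *J. ACM* 45 (1998).

[10] W. T. Gowers. Decompositions, approximate structure, transference, and the Hahn–Banach theorem. *Bull. Lond. Math. Soc.* 42 (2010).

[11] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).

[12] N. Keller and N. Lifshitz. A note on large $H$-intersecting families. arXiv:1609.01884.

[13] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32 (1986).

[14] E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162 (2015).

[15] O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan. Dense subsets of pseudorandom sets. *Proc. 49th IEEE Symposium on Foundations of Computer Science* (2008).

[16] D. Saxton and A. Thomason. Hypergraph containers. *Invent. Math.* 201 (2015).

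[17] M. Schacht. Extremal results for random discrete structures. *Ann. of Math.* 184 (2016).
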